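\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\E}{\mathbb{E}}

\title{An exact algorithm for the shortest common superstring of random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shortest common superstring problem is NP-hard, and on random inputs it is known to admit asymptotically optimal approximations. We show that on random inputs it can be solved exactly. For $n$ independent strings from a memoryless source, of length at least a suitable multiple of $\log n$, we find a shortest superstring in almost linear time with high probability. The algorithm remains polynomial for arbitrary prefixes and i.i.d.\ suffixes of any distribution, provided that overlaps are short. We also solve the problem in polynomial time, with high probability, for sufficiently long reads from a random genome at every coverage.
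\end{abstract}

\section{Introduction}
Let $s_1,\ldots,s_n$ be strings over a finite alphabet. The shortest common superstring problem is
\begin{equation}\label{prob}
\text{Minimise }|w|\text{ subject to each $s_i$ being a substring of }w.
\end{equation}
The \emph{overlap} $\ov(y,x)$ is the length of the longest word that is both a suffix of $y$ and a prefix of $x$. If no $s_i$ is a substring of another, then \eqref{prob} amounts to finding an ordering of the strings that maximises the total overlap of consecutive strings.

The problem is a classical model for genome assembly. It is NP-hard \cite{GMS} and APX-hard \cite{BJLTY}. A polynomial time $2$-approximation was found only recently \cite{OAI}, and the greedy algorithm is now known not to achieve this ratio \cite{Ch}.

The average case has been studied since the 1990s. For independent random strings from a source of entropy $H$, Alexander \cite{Al} showed that the optimal total overlap is asymptotic to $(n\log n)/H$. Frieze and Szpankowski \cite{FS} and Yang and Zhang \cite{YZ} showed that greedy algorithms attain this value to first order if the strings are not too short. For randomly perturbed inputs, Ma \cite{Ma} proved that the greedy algorithm has ratio $1+o(1)$, and Plociennik \cite{Pl} gave an approximation scheme with polynomial expected running time. These results are approximations. They leave open whether a random instance can be solved \emph{exactly} in polynomial time. We show that it can.

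We use natural logarithms, and w.h.p.\ means with probability $1-o(1)$. A \emph{memoryless source} produces independent letters with a fixed distribution $(p_a)$, where $p_{\max}=\max_ap_a<1$. We put $H_2=-\log\sum_ap_a^2$. An algorithm is \emph{safe} if on every input it either returns an optimal solution or reports failure. Our algorithms use randomness only to renumber the input.

\begin{theorem}\label{th1}
Fix $\delta>0$. Let $s_1,\ldots,s_n$ be independent strings of length
\[
\ell\geq \frac{(4+\delta)\log n}{H_2}
\]
from a memoryless source. There is a safe algorithm that runs in time $O(n\ell)+n^{1+o(1)}$ and solves \eqref{prob} w.h.p.
\end{theorem}

Very little about the source is needed. Given $L$, call the first $L$ letters of a string its \emph{head} and the last $L$ letters its \emph{tail}. Call the input \emph{$L$-tame} if for all $i\neq j$ the string $s_i$ is not a substring of $s_j$ and $\ov(s_i,s_j)\leq L$.

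\begin{theorem}\label{th2}
Let $1\leq L\leq\exp\{(\log n)^{1/3}\}$ be given. Let $s_1,\ldots,s_n$ be random strings of length at least $2L$, over any alphabet, such that conditional on the heads the tails are i.i.d. There is a safe polynomial time algorithm for which the probability that the input is $L$-tame and the algorithm fails is $o(1)$, uniformly over all such distributions.
\end{theorem}

Thus an adversary may choose the heads, the middles and the law of the tails, and the algorithm need not know this law.

In genome assembly the strings are not independent. They are \emph{reads}, taken from one long text. We use the following form of the model of Lander and Waterman \cite{LW}. A memoryless source produces an infinite text, and each position is marked independently with probability $\lambda=\lambda(N)\in(0,1]$. The input consists of the substrings of length $\ell$ that start at the first $N$ marked positions, in any order. The \emph{coverage} is $\lambda\ell$. Put
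\begin{equation}\label{R}
M=N\ell,\qquad R=\left\lceil\frac{3\log M}{\log(1/p_{\max})}\right\rceil.
\end{equation}

\begin{theorem}\label{th3}
Let $N\to\infty$. There is a polynomial time algorithm that w.h.p.\ finds a shortest common superstring of the reads in each of the following cases.
\begin{enumerate}[(i)]
\item $\ell\geq(\log M)^2$ and $\lambda$ is arbitrary.
\item $\ell\geq10R$ and $\lambda=O(1/\log M)$.
\end{enumerate}
\end{theorem}

When the reads are long enough and numerous enough to cover the text, the greedy algorithm recovers the text, see Motahari, Bresler and Tse \cite{MBT}. The content of Theorem \ref{th3} is at lower coverage. On the basis of simulations, Fernandez, Martin-Mayor and Yllanes \cite{FMY} describe a transition in the complexity of \eqref{prob}, with a hard phase at low coverage. Theorem \ref{th3} shows that there is no hard phase for long reads from a memoryless text.

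We prove Theorems \ref{th1} and \ref{th2} together in Section \ref{main}, and Theorem \ref{th3} in Section \ref{reads}.

\section{Outline of the argument}
Maximising the total overlap is a travelling salesman problem. We relax it to the problem of assigning tails to heads. An optimal assignment can be computed without knowing which head and tail belong to the same string. By symmetry it therefore behaves like a random permutation, and has few cycles. This is the basis of Karp's patching algorithm \cite{Karp}.

To reach the exact optimum we have to join the cycles as cheaply as possible. For independent uniform arc costs, an exact algorithm with polynomial expected time was recently given by D'Ambrosio \cite{DA}. Overlaps are strongly dependent, so that result does not apply. We use two other properties of the overlap matrix. First, it has many pairs of equal rows, and these join long cycles for nothing. Free patching was used by Frieze, Karp and Reed \cite{FKR} for random matrices with many zeros, and the almost surely exact algorithm of Coja-Oghlan, Krumke and Nierhoff \cite{CKN} for the stacker crane problem on trees is in a similar spirit. Second, the optimal assignment is stable: constraining a few rows changes only a few others. So the removal of the short cycles is unlikely to create new ones.

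The steps are as follows.
\begin{enumerate}
\item Prove that the greedy assignment is optimal and stable.
\item List $n^{o(1)}$ ways of breaking its short cycles, such that every tour uses one of them. Each gives an assignment problem, and the best of their values is an upper bound for all tours.
\item Show that w.h.p.\ the solutions of these problems have no short cycles.
\item Show that w.h.p.\ equal rows join their cycles into one, so that the upper bound is attained.
\item Check that each of our three models has the symmetry and the equal rows that we need.
\end{enumerate}

\section{Auxiliary results}
\subsection{Assignments and tours}\label{setup}
An \emph{instance} consists of row words $y_1,\ldots,y_n$, column words $x_1,\ldots,x_n$ and a bijection $\sigma$ from columns to rows. We think of $x_c$ and $y_{\sigma(c)}$ as the head and tail of one string. We add a row $*$ and a column $*$, both with the empty word, and put $\sigma(*)=*$. Let $C(i,c)=\ov(y_i,x_c)$.

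An \emph{assignment} is a bijection $\pi$ from rows to columns. Its weight is $C(\pi)=\sum_iC(i,\pi(i))$. It is a \emph{tour} if the permutation $\sigma\pi$ of the rows has only one cycle. Cutting this cycle at $*$ identifies the tours with the orderings of the strings.

We assume throughout that $n$ is large, and put
\[
K=\left\lceil e^{(\log n)^{2/5}}\right\rceil,\qquad t_0=\left\lceil(\log n)^{1/2}\right\rceil,\qquad D=2t_0(2K+3).
\]
Then
\begin{equation}\label{small}
(t_0KD)^{O(t_0)}=\exp\{O((\log n)^{9/10})\}=n^{o(1)}.
\end{equation}
Until Section \ref{strings} the words are fixed and only $\sigma$ is random. Our hypotheses are as follows.
\begin{description}
\item[P1:] Each row and each column of $C$ has at most one entry greater than $K$.
\item[P2:] Among the rows $1,\ldots,n$ there are $r\geq n/\sqrt K$ disjoint pairs of equal rows. We fix such pairs and call them \emph{twins}.
\item[P3:] For $m\leq n-1$, the probability that $\sigma$ takes prescribed values on $m$ prescribed columns in $[n]$ is at most $1/((n-1)(n-2)\cdots(n-m))$.
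\end{description}
A uniformly random bijection satisfies P3. For $m\leq n^{1/3}$ the bound in P3 is at most $2n^{-m}$.

\subsection{Greedy matchings}
A \emph{line} is a row or a column. A \emph{greedy matching} of a submatrix of $C$, not necessarily square, is built in levels $k=\ldots,2,1,0$. At level $k$ we add a maximal matching of entries equal to $k$ among the lines that are still free. The next lemma is well known \cite{TU,BJLTY}.

\begin{lemma}\label{greedy}
A greedy matching of a square submatrix is a perfect matching of maximum weight.
\end{lemma}
\begin{proof}
Suppose that $a=C(i,c)$ is at least as large as $b=C(i,c')$ and $b'=C(i',c)$. Let $v$ be the suffix of $y_i$ of length $a$. The first $b'$ letters of $v$ end $y_{i'}$, and its last $b$ letters begin $x_{c'}$. So $C(i',c')\geq b+b'-a$, and replacing $(i,c'),(i',c)$ by $(i,c),(i',c')$ does not decrease the weight. Hence any largest entry lies in an optimal matching. Delete its row and column and use induction.
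\end{proof}

Let $\pi_0$ be a greedy matching of $C$, chosen by a fixed rule that looks only at the words. We may take $\pi_0(*)=*$, since both lines $*$ are still free at level $0$.

\begin{lemma}\label{stable}
Assume P1. For every assignment $\pi$ and set $E$ of rows there is an assignment $\pi'$ that agrees with $\pi$ on $E$, has $C(\pi')\geq C(\pi)$, and differs from $\pi_0$ in at most $|E|(2K+3)$ rows.
\end{lemma}
\begin{proof}
Let $G$ be a greedy matching of a submatrix, and delete one line. We claim that the smaller submatrix has a greedy matching $G'$ with at most $K+1$ pairs outside $G$.

At level $k$, divide the lines whose words have length at least $k$ into classes, the rows by their last $k$ letters and the columns by their first $k$ letters. No entry between free lines exceeds $k$, so such an entry equals $k$ exactly when its row and column are in the same class. A matching of these entries is therefore maximal exactly when, in each class, the lines left free are all rows or all columns.

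We build $G'$ alongside $G$ so that, at the start of each level, their sets of free lines differ in exactly one line $z$. Initially $z$ is the deleted line.

\medskip\noindent
{\bf Case 1:} $z$ is free for $G$ only.\\
Copy the pairs of $G$ at this level that do not contain $z$. If $G$ does not use $z$ at this level, we are done. Otherwise $G$ pairs $z$ with some $w$. If $G$ leaves free a line $z'$ in the same class and on the same side as $z$, pair $z'$ with $w$. The free lines then differ in $z'$. If there is no such $z'$, leave $w$ free. The free lines then differ in $w$.

\medskip\noindent
{\bf Case 2:} $z$ is free for $G'$ only.\\
Copy the pairs of $G$ at this level. If $G$ leaves free a line $w$ in the class of $z$ and on the opposite side, pair $z$ with $w$. The free lines then differ in $w$. Otherwise they still differ in $z$.

\medskip
In both cases the matching added to $G'$ is maximal and has at most one new pair. There is no new pair if $k>K$. Indeed, in Case 1 the line $w$ would have two entries greater than $K$. In Case 2 the line $z$ would have two such entries, since $G$ used it at a higher level. This proves the claim.

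Now start from $\pi_0$ and delete the $2|E|$ lines of $E$ and $\pi(E)$ one at a time. We obtain a greedy matching of the remaining square submatrix with at most $2|E|(K+1)$ pairs outside $\pi_0$. Add the pairs $(i,\pi(i))$, $i\in E$, and apply Lemma \ref{greedy}.
\end{proof}

\subsection{Patterns}
A \emph{pattern} $(E,\phi)$ consists of a set $E$ of at most $2t_0$ rows and an injection $\phi$, without fixed points, from a subset $\dom\phi$ of $E$ into $E$. An assignment $\pi$ \emph{obeys} the pattern if
\begin{equation}\label{obey}
\pi(i)=\pi_0(\phi(i))\ \text{ for }i\in\dom\phi,\qquad
\pi(i)\notin\pi_0(E)\ \text{ for }i\in E\setminus\dom\phi.
\end{equation}
Such assignments exist because $2|E|\leq n$. Put
\[
W(i,c)=(n+2)C(i,c)+\mathbf 1_{\{c=\pi_0(i)\}}.
\]
Let $\pi_{E,\phi}$ be an assignment that maximises $W$ subject to \eqref{obey}, again chosen by a rule that does not look at $\sigma$. It maximises $C$ subject to \eqref{obey}, and among the maximisers it is closest to $\pi_0$. Let $\Delta=\Delta(E,\phi)$ be the set of rows where it differs from $\pi_0$. Under P1, Lemma \ref{stable} gives
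\begin{equation}\label{Delta}
E\subseteq\Delta,\qquad|\Delta|\leq D.
\end{equation}
None of these objects depends on $\sigma$.

Now let $g=\sigma\pi_0$. Call a cycle \emph{short} if its length is at most $K$. Let $t$ be the number of short cycles of $g$, and let $U$ be their union. Note that $*\in U$. For a pattern with $E\subseteq U$, let $\Gamma(E,\phi)$ be the digraph on $U$ with arcs
\[
i\to g(i)\ \text{ for }i\in U\setminus E,\qquad i\to g(\phi(i))\ \text{ for }i\in\dom\phi.
\]
Its in-degrees and out-degrees are at most one. So it is a disjoint union of cycles and paths, where an isolated vertex counts as a path. The pattern is \emph{admissible} if $E\subseteq U$ and $\Gamma(E,\phi)$ has no cycle. This forces $*\in E$.

\begin{lemma}\label{cover}
If $t\leq t_0$, then every tour obeys an admissible pattern.
\end{lemma}
\begin{proof}
Let $\pi$ be a tour and let $\psi=\pi_0^{-1}\pi$, so that $\sigma\pi=g\psi$. For a set $E\subseteq U$ of rows moved by $\psi$, let $\phi_E$ be the restriction of $\psi$ to $\{i\in E:\psi(i)\in E\}$. Then \eqref{obey} holds for $(E,\phi_E)$. Let $\Phi(E)$ be the number of paths of $\Gamma(E,\phi_E)$ plus twice its number of cycles. We start with $E=\emptyset$, where $\Phi=2t$.

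Suppose that $\Gamma(E,\phi_E)$ has a cycle $Z$. As $|U|\leq t_0K<n$, it is not a cycle of $\sigma\pi$. The arcs that leave vertices of $E$ are arcs of $\sigma\pi$. So there is an $i\in Z\setminus E$ with $\psi(i)\neq i$. Add $i$ to $E$.

This deletes the arc $i\to g(i)$, which turns $Z$ into a path from $g(i)$ to $i$ and reduces $\Phi$ by one. It also adds at most two arcs, namely $i\to g(\psi(i))$ and $\psi^{-1}(i)\to g(i)$. Neither of them is the deleted arc. So the first arc added, if any, joins this path to a different path and reduces $\Phi$ by one. The second increases $\Phi$ by at most one. Thus each step reduces $\Phi$, and after at most $2t$ steps no cycle is left.
\end{proof}

\subsection{Cycles}
In this subsection we assume P1--P3. The estimates are uniform over all instances that satisfy them.

\begin{lemma}\label{few}
W.h.p.\ $t\leq t_0$.
\end{lemma}
\begin{proof}
For $k\leq K$, the expected number of $k$-cycles of $g$ in $[n]$ is at most $(n^k/k)\cdot2n^{-k}$. So $\E t=O(\log K)=o(t_0)$, and we apply Markov's inequality.
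\end{proof}

\begin{lemma}\label{far}
W.h.p.\ the following holds for every pattern with $*\in E\subseteq U$:
\begin{equation}\label{sep}
\text{if $j\in\Delta$ and $g^k(j)\in\Delta$ for some $1\leq k\leq K$, then $j\in E$.}
\end{equation}
\end{lemma}
\begin{proof}
Fix a pattern with $*\in E$ and $|E|=e$, and fix $j\in\Delta\setminus E$. Let $X=(E\setminus\{*\})\cup\{j\}$. This is a subset of $\Delta\cap[n]$ of size $e$.

Suppose that $E\subseteq U$ and that $j$ violates \eqref{sep}. From each $x\in X$ follow $g$, for at least one step, until it first reaches $\Delta$. This takes at most $K$ steps: for $x=j$ by assumption, and for $x\in E$ because $x$ lies on a short cycle. The $e$ walks lie in $[n]$. No arc is used twice, because $g$ is injective and the interior vertices are outside $\Delta$.

By \eqref{Delta} there are at most $n^{k-1}D$ possible walks of length $k$ from a given $x$. The total length is at most $2t_0K\leq n^{1/3}$. So by P3 the probability of our event is at most
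\[
2\left(\sum_{k=1}^Kn^{k-1}D\cdot n^{-k}\right)^e=2\left(\frac{KD}{n}\right)^e.
\]
There are at most $n^{e-1}$ choices for $E$, at most $(e+1)^e$ for $\phi$ and at most $D$ for $j$. By \eqref{small}, the total probability is at most
\[
\frac{2D}{n}\sum_{e=1}^{2t_0}\big((e+1)KD\big)^e=n^{-1+o(1)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{noshort}
W.h.p.\ there is no admissible pattern for which $\sigma\pi_{E,\phi}$ has a short cycle.
\end{corollary}
\begin{proof}
Take an admissible pattern that satisfies \eqref{sep}. Write $\sigma\pi_{E,\phi}=g\psi$, so that $\Delta$ is the set of rows moved by $\psi$. Suppose that $Z$ is a short cycle of $g\psi$. We show that $Z$ is a cycle of $\Gamma(E,\phi)$, which is a contradiction.

If $Z$ misses $\Delta$, then it is a short cycle of $g$ that misses $E$, and we are done. Otherwise let $i\in Z\cap\Delta$ and $j=\psi(i)\in\Delta$. After $i$ the cycle visits $g(j),g^2(j),\ldots$ until it next meets $\Delta$, say at $i'=g^k(j)$, where $1\leq k\leq K$. By \eqref{sep} we have $j\in E$. So this part of $Z$, including $i'$, lies in $U$. In particular $i'$ is on a short cycle of $g$, and \eqref{sep} gives $i'\in E$.

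Going round $Z$, we see that $Z\subseteq U$ and that $i,\psi(i)\in E$ for each $i\in Z\cap\Delta$. By \eqref{obey}, each such $i$ lies in $\dom\phi$ and has $\psi(i)=\phi(i)$. The other vertices of $Z$ are outside $E$ and follow $g$. So all the arcs of $Z$ belong to $\Gamma(E,\phi)$.
\end{proof}

Call a set of rows \emph{closed} if it contains both or neither of each pair of twins.

\begin{lemma}\label{long}
W.h.p.\ there is no pattern $(E,\phi)$ and closed set $S\subseteq[n]$ with $K\leq|S|\leq n-K$ and $\sigma\pi_{E,\phi}(S)=S$.
\end{lemma}
\begin{proof}
Fix $K\leq s\leq n-K$. Choose a random subset of $[n]$ by including each element independently with probability $p=s/n$. Its most likely size is $s$, so it has this size with probability at least $1/(n+1)$. Since $2p(1-p)\geq K/n$, it is closed with probability
\[
(1-2p(1-p))^r\leq e^{-rK/n}\leq e^{-\sqrt K}.
\]
Hence there are at most $(n+1)e^{-\sqrt K}\binom ns$ closed subsets of $[n]$ of size $s$. For a fixed assignment $\pi$ and a fixed such set $S$, P3 bounds the probability that $\sigma\pi(S)=S$ by
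\[
\frac{s!}{(n-1)\cdots(n-s)}=\binom{n-1}{s}^{-1}\leq n\binom ns^{-1}.
\]
There are $\exp\{O(t_0\log n)\}$ patterns in all. So the total probability is at most $\exp\{O((\log n)^{3/2})-\sqrt K\}=o(1)$.
\end{proof}

\subsection{Equal rows}
The \emph{type} of a row is the longest suffix of its word that is a prefix of some column word. Two rows of $C$ are equal exactly when they have the same type. We will obtain P2 from the following birthday estimate.

\begin{lemma}\label{birthday}
Take $m$ i.i.d.\ samples from a distribution on a set of size at most $T$, where $10\leq m\leq T$. With probability at least $1-e^{-m^3/(50T^2)}$ they contain at least $m^2/(10T)$ disjoint pairs of equal samples.
\end{lemma}
\begin{proof}
If the samples take $V$ distinct values, then there are at least $(m-V)/2$ such pairs. Since $1-(1-p)^m$ is concave in $p$,
\[
\E V\leq T\left(1-\left(1-\frac1T\right)^m\right)\leq m-\binom m2\frac1T+\binom m3\frac1{T^2}\leq m-\frac{3m^2}{10T}.
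\]
Changing one sample changes $V$ by at most one. By McDiarmid's inequality \cite{McD}, the event $V\geq\E V+u$ has probability at most $e^{-2u^2/m}$. Take $u=m^2/(10T)$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{main}
\subsection{An optimal tour}
Given an instance as in Section \ref{setup}, we run the following algorithm.

\medskip\noindent
{\bf Algorithm A}
\begin{enumerate}[{\bf Step 1:}]
\item Compute $\pi_0$ and the short cycles of $g$. If $t>t_0$, report failure.
\item Compute $\pi_{E,\phi}$ for each admissible pattern. Let $\pi$ be one of these with the largest value of $C$.
\item While two equal rows lie on different cycles of $\sigma\pi$, exchange their columns in $\pi$.
\item If $\pi$ is a tour, return it. Otherwise report failure.
\end{enumerate}

\begin{lemma}\label{alg}
Algorithm A runs in polynomial time, and any tour that it returns has maximum weight. Under P1--P3 it returns a tour w.h.p., uniformly over such instances.
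\end{lemma}
\begin{proof}
In Step 2 we have $|U|\leq t_0K$, so by \eqref{small} there are $n^{o(1)}$ patterns to examine. Each needs one assignment problem with some forbidden entries. By Lemma \ref{cover}, no tour has greater weight than the assignment chosen in Step 2. Each exchange in Step 3 preserves the weight and merges two cycles. This proves the first sentence.

Now assume the conclusions of Lemma \ref{few}, Corollary \ref{noshort} and Lemma \ref{long}, and let $\pi_{E,\phi}$ be the assignment chosen in Step 2. Suppose that after Step 3 there is a cycle, with vertex set $S$, that misses $*$. Then $S$ is closed, and it is a union of cycles of $\sigma\pi_{E,\phi}$. By Corollary \ref{noshort}, both $S$ and its complement in $[n]\cup\{*\}$ have more than $K$ elements. This contradicts Lemma \ref{long}.
\end{proof}

\subsection{Running time}
\begin{lemma}\label{time}
If all the words have length at most $K$, then Algorithm A can be implemented in time $n^{1+o(1)}$.
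\end{lemma}
\begin{proof}
Here P1 holds automatically. Sort the $O(nK)$ suffixes of row words and prefixes of column words, and give equal words the same name. We can then compute $\pi_0$ level by level, and find the types of the rows, in time $n^{1+o(1)}$. Step 3 is a union--find computation. It remains to compute one $\pi_{E,\phi}$ in time $n^{1+o(1)}$.

Without constraints, $\pi_0$ maximises $W$. We impose \eqref{obey} one row at a time. Let $\rho$ maximise $W$ under the constraints imposed so far, and suppose that it violates the constraint on the next row $i$. Form a digraph on the rows with an arc $u\to v$ whenever the constraints, now including that on $i$, allow $u$ to take the column $\rho(v)$. Give this arc the gain $W(u,\rho(v))-W(v,\rho(v))$.

A new optimum differs from $\rho$ by disjoint cycles of this digraph, one of which passes through $i$. A cycle that avoids $i$ has gain at most zero, by the optimality of $\rho$. So some new optimum differs from $\rho$ by a single cycle through $i$. By Lemma \ref{stable} both assignments differ from $\pi_0$ in at most $D$ rows, so this cycle has length at most $2D$. It is therefore enough to find a walk of greatest gain that starts at $i$ and first returns there within $2D$ steps, and to erase its loops.

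This takes $2D$ rounds of dynamic programming. In each round we have numbers $a(u)$, and for every column $c$ we need the maximum of $a(u)+W(u,c)$ over the allowed rows $u$. We examine the rows of $E$ and the row $\pi_0^{-1}(c)$ directly. For the others, we tabulate for each named word $w$ the maximum $b(w)$ of $a(u)$ over the rows $u\notin E$ whose words end in $w$. Then
\[
\max_{u\notin E}\{a(u)+(n+2)C(u,c)\}=\max_{w\text{ a prefix of }x_c}\{b(w)+(n+2)|w|\}.
\]
So a round takes $O(n(K+t_0))$ operations. This procedure does not look at $\sigma$, as required.
\end{proof}

\subsection{From strings to an instance}\label{strings}
We begin with Theorem \ref{th2}. The algorithm reports failure if the input is not $L$-tame. Otherwise it takes the tails as row words and the heads as column words. It numbers the rows and the columns independently and uniformly at random, and lets $\sigma$ send the head of each string to its tail. It then runs Algorithm A. For a tame input the weight of a tour equals the total overlap of the corresponding ordering. So the algorithm is safe.

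We bound the probability that Algorithm A fails on this instance, without conditioning on tameness. Condition on the heads and on the numbering of the columns. The tails are i.i.d., so the list $(y_1,\ldots,y_n)$ is i.i.d.\ and independent of the numbering of the rows. Hence, given all the words, $\sigma$ is uniformly random on $[n]$, and P3 holds. P1 holds because $L\leq K$.

The types of the rows are i.i.d., and each is one of at most $nL+1$ prefixes of heads. By Lemma \ref{birthday}, w.h.p.\ the number of disjoint pairs of equal rows is at least
\[
\frac{n^2}{10(nL+1)}\geq\frac n{20L}\geq\frac n{\sqrt K}.
\]
This gives P2, which is an event that depends only on the words. Theorem \ref{th2} now follows from Lemma \ref{alg}.

For Theorem \ref{th1}, take $L=\lfloor(2+\delta/2)(\log n)/H_2\rfloor$. As $\ell\geq2L$, the tails are i.i.d.\ and independent of the heads. The last $k$ letters of one string equal the first $k$ letters of another with probability $e^{-H_2k}$. The strings have equal length, so the probability that the input is not $L$-tame is at most
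\[
n^2\sum_{k>L}e^{-H_2k}=O(n^{-\delta/2}).
\]
Over a fixed alphabet, repeated strings and the largest overlap of two distinct strings can be found in time $O(n\ell)$, see Ukkonen \cite{Uk}. Lemma \ref{time} gives the rest of the time bound.\qed

\section{Reads from a random genome}\label{reads}
We now prove Theorem \ref{th3}. Let the reads start at positions $z_1<\cdots<z_N$. Call $j$ a \emph{break} if $z_{j+1}-z_j\geq\ell-4R$, that is, if reads $j$ and $j+1$ share at most $4R$ positions. The breaks divide the reads into groups. We call the piece of text covered by a group a \emph{contig}, and let $n$ be the number of contigs. In both cases of the theorem, each contig has length at least $\ell\geq10R$.

\subsection{Reduction to contigs}
Let $\mathcal U$ be the event that no two positions covered by reads start the same word of length $R$. Revealing the letters from left to right, we see that two given positions do so with probability at most $p_{\max}^R\leq M^{-3}$. At most $M$ positions are covered, so $\mathcal U$ holds w.h.p.

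On $\mathcal U$, an overlap of length at least $R$ between two reads, or between two contigs, consists of positions that they share in the text. So we can compute the contigs by joining reads whose overlap exceeds $4R$. For the same reason, the contigs form a $4R$-tame family.

\begin{lemma}\label{contigs}
On $\mathcal U$, a shortest superstring of the contigs is a shortest superstring of the reads.
\end{lemma}
\begin{proof}
It is enough to show that the superstring given by an optimal ordering of the reads contains every contig. Cut the ordering into \emph{runs} wherever the overlap is less than $R$. Each run spells an interval of the text.

Suppose that the intervals of two runs share more than $4R$ positions. Remove both runs, concatenate the remaining pieces, and append the text on the union of the two intervals. The result is a superstring of the reads. We have lost at most four overlaps, each less than $R$, and saved more than $4R$ letters. This contradicts optimality.

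So if $j$ is not a break, then reads $j$ and $j+1$ are in the same run. Hence each contig lies within one run.
\end{proof}

If $n\leq\log M$, we order the contigs optimally by dynamic programming \cite{HK}, in time $2^nM^{O(1)}$. Otherwise we form an instance from the contigs as in Section \ref{strings}, with heads and tails of length $4R$, and run Algorithm A.

In case (i), if $\lambda\geq3/\log M$, then the expected number of breaks is at most $N(1-\lambda)^{\ell-4R-1}=o(1)$. So w.h.p.\ $n=1$ and we are done. We may therefore assume in both cases that $\lambda=O(1/\log M)$, and so
\begin{equation}\label{theta}
\theta:=(1-\lambda)^{4R}=\Omega(1).
\end{equation}
It remains to show that Algorithm A fails with probability $o(1)$ when $n>\log M$. For this we define the contigs by their positions, and do not condition on $\mathcal U$.

\subsection{Junctions}
Condition on the set of breaks and on the spacings $z_{j+1}-z_j$ at the other indices. This fixes $n>\log M$. For $j<n$, the \emph{junction} $J_j$ consists of the tail of contig $j$, the head of contig $j+1$, and a flag saying whether their positions are disjoint. If they are, we call the junction \emph{open}. The junction $J_n$ consists of the tail of contig $n$ and the head of contig $1$, and is open.

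The spacings at the breaks exceed $\ell-4R$ by i.i.d.\ geometric amounts. Distinct junctions use disjoint positions, because contigs have length at least $10R$. So $J_1,\ldots,J_{n-1}$ are i.i.d., with law $\mu$ say, and each is open with probability $\theta$. The junction $J_n$ is independent of them, and has law $\mu$ conditioned on being open. Thus any event has probability at most $1/\theta$ times its probability when all $n$ junctions are i.i.d.\ with law $\mu$. By \eqref{theta} we may work in this i.i.d.\ model. We check the hypotheses of Lemma \ref{alg}.

\medskip\noindent
{\bf P3.} Suppose that the random numbering gives the tail in $J_j$ the row $\alpha(j)$, and the head in $J_j$ the column $\beta(j)$. Then $\sigma(\beta(j))=\alpha(j+1)$, with indices modulo $n$. Put $\kappa=\beta\alpha^{-1}$. As the junctions are i.i.d., the permutation $\alpha$ is independent of the pair consisting of $\kappa$ and the list $(J_{\alpha^{-1}(i)})_{i\in[n]}$. This pair determines all the words. Given this pair, the permutation
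\[
\sigma\kappa:\ \alpha(j)\mapsto\alpha(j+1)
\]
is a uniformly random $n$-cycle. Any $m\leq n-1$ prescribed arcs lie in at most $(n-1-m)!$ of the $(n-1)!$ such cycles. This gives P3.

\medskip\noindent
{\bf P1.} Let $L=\lceil3\log n/\log(1/p_{\max})\rceil\leq K$. A tail and a head from different junctions are independent words from the source. The same is true of the two words in an open junction. Two such words have overlap greater than $L$ with probability at most $\sum_{k>L}p_{\max}^k=O(n^{-3})$. So w.h.p.\ every entry greater than $L$ is of the form $C(i,\kappa(i))$ and comes from a junction that is not open. This gives P1.

\medskip\noindent
{\bf P2.} W.h.p.\ the number $m$ of open junctions is at least $\theta n/2$. Given the flags and all the heads, the tails of the open junctions are i.i.d. For each of these tails take its longest suffix, of length at most $L$, that is a prefix of a head. There are at most $nL+1$ possibilities. By Lemma \ref{birthday}, w.h.p.\ there are $\Omega(n/\log n)\geq n/\sqrt K$ disjoint pairs of tails for which these suffixes agree. On the event used for P1, these suffixes are the types of the rows. This gives P2.

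\medskip
The events P1 and P2 depend only on the words, so Lemma \ref{alg} shows that Algorithm A succeeds w.h.p. Together with Lemma \ref{contigs}, this proves Theorem \ref{th3}.\qed

\section{Conclusion}
We have shown that a shortest common superstring can w.h.p.\ be found in polynomial time, both for independent random strings and for long reads from a random text. For independent strings from a memoryless source the time is almost linear, and the algorithm verifies that its answer is optimal.

Our proofs need the head and the tail of a string to be disjoint and to contain all of its overlaps. They do not cover shorter strings, for example uniform binary strings of length $\log_2n+O(1)$. For reads of length between $10R$ and $(\log M)^2$ they cover only $\lambda=O(1/\log M)$. Our failure probabilities are also too large to give polynomial expected time by falling back on an exponential algorithm. It would be interesting to remove these restrictions.

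\begin{thebibliography}{99}
\bibitem{Al} K. S. Alexander, Shortest common superstrings of random strings, \emph{J. Appl. Probab.} 33 (1996) 1112--1126.
\bibitem{BJLTY} A. Blum, T. Jiang, M. Li, J. Tromp and M. Yannakakis, Linear approximation of shortest superstrings, \emph{J. ACM} 41 (1994) 630--647.
\bibitem{Ch} N. Chukhin, R. Gajjala, J. Harviainen, A. S. Kulikov, I. Mihajlin, H. Shibata and A. V. Smal, The greedy superstring conjecture is false, arXiv:2609.01365.
\bibitem{CKN} A. Coja-Oghlan, S. O. Krumke and T. Nierhoff, A heuristic for the stacker crane problem on trees which is almost surely exact, \emph{J. Algorithms} 61 (2006) 1--19.
\bibitem{DA} I. D'Ambrosio, Exact asymmetric TSP in polynomial expected time, arXiv:2612.33861.
\bibitem{FMY} L. A. Fernandez, V. Martin-Mayor and D. Yllanes, Phase transition in the computational complexity of the shortest common superstring and genome assembly, arXiv:2210.09986.
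\bibitem{FKR} A. Frieze, R. M. Karp and B. Reed, When is the assignment bound tight for the asymmetric traveling-salesman problem?, \emph{SIAM J. Comput.} 24 (1995) 484--493.
\bibitem{FS} A. Frieze and W. Szpankowski, Greedy algorithms for the shortest common superstring that are asymptotically optimal, \emph{Algorithmica} 21 (1998) 21--36.
\bibitem{GMS} J. Gallant, D. Maier and J. A. Storer, On finding minimal length superstrings, \emph{J. Comput. System Sci.} 20 (1980) 50--58.
\bibitem{HK} M. Held and R. M. Karp, A dynamic programming approach to sequencing problems, \emph{J. SIAM} 10 (1962) 196--210.
\bibitem{Karp} R. M. Karp, A patching algorithm for the nonsymmetric traveling-salesman problem, \emph{SIAM J. Comput.} 8 (1979) 561--573.
\bibitem{LW} E. S. Lander and M. S. Waterman, Genomic mapping by fingerprinting random clones: a mathematical analysis, \emph{Genomics} 2 (1988) 231--239.
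\bibitem{Ma} B. Ma, Why greed works for shortest common superstring problem, \emph{Theoret. Comput. Sci.} 410 (2009) 5374--5381.
\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge University Press (1989) 148--188.
\bibitem{MBT} A. S. Motahari, G. Bresler and D. N. C. Tse, Information theory of DNA shotgun sequencing, \emph{IEEE Trans. Inform. Theory} 59 (2013) 6273--6289.
\bibitem{OAI} OpenAI, A polynomial-time 2-approximation for shortest common superstring, preprint (2026), github.com/openai/math.
\bibitem{Pl} K. Plociennik, A probabilistic PTAS for shortest common superstring, in \emph{Proceedings of MFCS} (2009).
\bibitem{TU} J. Tarhio and E. Ukkonen, A greedy approximation algorithm for constructing shortest common superstrings, \emph{Theoret. Comput. Sci.} 57 (1988) 131--145.
\bibitem{Uk} E. Ukkonen, A linear-time algorithm for finding approximate shortest common superstrings, \emph{Algorithmica} 5 (1990) 313--323.
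\bibitem{YZ} E.-H. Yang and Z. Zhang, The shortest common superstring problem: average case analysis for both exact and approximate matching, \emph{IEEE Trans. Inform. Theory} 45 (1999) 1867--1886.
\end{thebibliography}

\end{document}
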